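\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\bY}{\bar{Y}}
\newcommand{\bT}{\bar{T}}
\newcommand{\bP}{\bar{P}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\title{Regular canonical covers from six curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Ciliberto, Pardini and Tovena found three unbounded sequences of regular surfaces whose
canonical map has degree 2 onto a canonical surface, one of them consisting of simply
connected surfaces. We give a short proof of this theorem, with the same numerical
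invariants, by extracting three square roots over $\pp^1\times\pp^1$. The same computation
yields such a regular surface for every $p_g\ge 4$ and every even $K^2$ between $6p_g-6$ and
$8p_g-12$.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a smooth surface of general type whose canonical image is a surface. Beauville
\cite{Be} proved that either this image has geometric genus zero, or it is the canonical image
of a surface $T$ of general type with birational canonical map. In the second case the induced
map $Y\to T$, if not birational, is called a {\em good canonical cover}.

The first unbounded sequence of such covers is also Beauville's (see \cite{Ca1}). It was
generalized in \cite{CPT1} through the theory of generating pairs, which always produces
irregular surfaces. Regular ones were obtained by Ciliberto, Pardini and Tovena \cite{CPT2},
who proved the following.

\begin{thm}\label{main}
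For each row of the table below and each $k$ in the indicated range, there is a good canonical
cover $Y\to T$ of degree $2$ with $q(Y)=q(T)=0$ and with the given invariants. In series $1$
one can take $Y$ simply connected.
\[
\begin{array}{c|c|c|c|c}
\text{series}& p_g(Y)=p_g(T)& K_Y^2& K_T^2&\text{range}\\ \hline
1&4k-1&24k-12&12k-6&k\ge 2\\
2&5k-1&32k-12&16k-6&k\ge 1\\
3&7k-1&48k-18&24k-9&k\ge 1
\end{array}
\]
\end{thm}

Their proof starts from three generating pairs, built on the Jacobian of a curve of genus 2,
on a double cover of it, and on the symmetric square of a plane quartic. In each case it sets
up a $\Z_3$-action, finds an invariant linear system, and determines the fixed points and their
weights. Later Nguyen Bin \cite{Bi} gave an elementary construction of other regular sequences
as $\Z_2^3$-covers of $\pp^1\times\pp^1$. His surfaces satisfy $K^2=8p_g-24$ or $K^2=8p_g-18$,
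so they do not give Theorem \ref{main}, where $K_Y^2/p_g$ tends to $6$, $32/5$ and $48/7$.

Here we prove Theorem \ref{main} by one construction, which uses neither generating pairs nor
$\Z_3$-quotients. As in \cite{Bi}, $Y$ is birational to a $\Z_2^3$-cover of the quadric, $T$ to
its quotient by an involution, and the four intermediate double covers not dominated by $T$
have $p_g=q=0$ (see \cite{Pa} and \cite[\S 3.2]{MP} for this method). The new point is the
branch curve, whose main components are the graphs of four rational functions of one variable.
Two of these functions have common double zeros and poles. Each such point removes an unwanted
$2$-form from $Y$, leaves $p_g(T)$ unchanged, and lowers $K_T^2$ by $2$. This lets the limit of
$K_Y^2/p_g$ take any value between $6$ and $8$. Adjusting invariants by triple points of a
branch curve is a familiar device, see \cite{Pe} and \cite{Ca2}.

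The invariants are computed in \S 2. In \S 3 we fill a whole region of the $(p_g,K^2)$-plane,
which contains the three series. Simple connectedness is treated in \S 4. We do not claim that
our surfaces are deformations of those of \cite{CPT2}.
\bigskip

\paragraph{\bf Notation:} We work over $\C$. We set $Q:=\pp^1\times\pp^1$, with affine
coordinates $(x,t)$, and a {\em fibre} is a curve $t=\text{const}$. A curve has bidegree $(m,e)$
if its bihomogeneous equation has degree $m$ in $x$ and $e$ in $t$. Thus the graph $x=a(t)$ of
a rational function of degree $e$ is a smooth curve of bidegree $(1,e)$. Linear equivalence is
written $\equiv$.

\section{Good canonical covers and six curves on a quadric}
A {\em contact point} of a reduced curve is a triple point made of three smooth branches with a
common tangent, two of which meet with multiplicity exactly $2$. We first recall how such
points affect a double cover.

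\begin{lem}\label{double}
Let $\Lambda\subset Q$ be a reduced curve of bidegree $(2m,2e)$, $e\ge 1$, with affine equation
$f=0$. Assume that its singularities are double points and $j\le e-1$ contact points lying on
distinct fibres. Let $S$ be a smooth projective model of $w^2=f$.
\begin{enumerate}
\item[(i)] If $m=1$ and $j=0$, then $p_g(S)=q(S)=0$.
\item[(ii)] If $m=2$, then $q(S)=0$ and $p_g(S)=e-1-j$. The holomorphic $2$-forms on $S$ are
$g(t)h(t)\,\dd x\wedge \dd t/w$, where $h\ne 0$ is a fixed polynomial and $g$ is any polynomial
of degree $<e-1-j$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Lambda\equiv 2L$ and take for $S$ the canonical resolution (\cite{BHPV}, III.7 and
V.22). Let $\mu_l$ be the multiplicity of the branch curve at the $l$-th point blown up, let
$E_l$ be the corresponding total exceptional divisor, and put
$\nu_l:=\lfloor\mu_l/2\rfloor-1$. The standard formulas are
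\begin{gather*}
H^0(K_S)\cong H^0\bigl(K_Q+L-\textstyle\sum\nu_lE_l\bigr),\\
\chi(\mathcal O_S)=2+\tfrac12L(K_Q+L)-\tfrac12\textstyle\sum\nu_l(\nu_l+1).
\end{gather*}
Double points contribute nothing. At a contact point the multiplicities are $3$, $4$, and then
at most $2$. So a contact point lowers $\chi$ by $1$ and forces the sections of $K_Q+L$ to
vanish there. Now $K_Q+L$ has bidegree $(m-2,e-2)$. In case (i) it has no sections, and
$\chi=1$. In case (ii) its sections are the polynomials in $t$ of degree $\le e-2$, the $j$
conditions are independent, and $\chi=e-j$.
\end{proof}

Fix integers $\eps\in\{0,1\}$, $s\in\{0,1,2\}$, $n\ge 2+\eps$ and $r\ge 0$ with $n+r\ge 3$. (The
values $\eps=1$ and $s=2$ are needed only in \S 4.) Let $i\in\{1,2\}$ have the parity of $n+r$.
We consider six curves on $Q$:
\begin{itemize}
\item the graphs $A,B,C,D$ of rational functions $a,b,c,d\in\C(t)$ of degrees $i$, $2-i$, $n$,
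$n$, respectively;
\item the curve $Z:=\{x=0\}+\{x=\infty\}$;
\item a sum $R$ of $r$ fibres.
\end{itemize}
We call the configuration {\em admissible} if $ad\ne bc$, the curve $\De:=A+B+C+D+Z+R$ is
reduced, and its points of multiplicity $>2$ are exactly:
\begin{itemize}
\item $n-1$ contact points lying on $Z,C,D$;
\item $\eps$ contact points lying on $A,B,D$;
\item $s$ ordinary triple points, each lying on $Z,A,C$ or on $Z,B,D$.
\end{itemize}
Let $f_1,f_2,f_3$ be affine equations of $Z+A+B$, $Z+C+D$ and $R+A+C$, and set
$$M:=\C(x,t)\bigl(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3}\bigr),\qquad
M_0:=\C(x,t)\bigl(\sqrt{f_1f_3},\sqrt{f_2f_3}\bigr).$$

\begin{prop}\label{invariants}
For an admissible configuration, $M$ and $M_0$ are the function fields of minimal surfaces of
general type $Y$ and $T$, and $Y\to T$ is a good canonical cover of degree $2$. One has
$q(Y)=q(T)=0$, $K_Y^2=2K_T^2$ and
$$p_g(Y)=p_g(T)=2n+r-1-\eps,\qquad K_T^2=6n+4r-6-s-2\eps.$$
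\end{prop}
\begin{proof}
{\em Holomorphic forms.} The seven products of the $f_l$ define double covers $S_1,\dots,S_7$ of
$Q$, listed below with the number $j$ of contact points of the branch curve.
\[
\begin{array}{c|c|c|c|c|c}
&\text{radicand}&\text{branch curve}&\text{bidegree}&j&p_g\\ \hline
S_1&f_1&Z+A+B&(4,2)&0&0\\
S_2&f_2&Z+C+D&(4,2n)&n-1&0\\
S_3&f_3&R+A+C&(2,n+r+i)&0&0\\
S_4&f_1f_2f_3&R+B+D&(2,n+r+2-i)&0&0\\ \hline
S_5&f_1f_2&A+B+C+D&(4,2n+2)&\eps&n-\eps\\
S_6&f_1f_3&Z+R+B+C&(4,n+r+2-i)&0&\frac{n+r-i}{2}\\
S_7&f_2f_3&Z+R+A+D&(4,n+r+i)&0&\frac{n+r+i}{2}-1
\end{array}
\]
No branch curve is empty, so $M$ has Galois group $G=\Z_2^3$ over $\C(x,t)$ and $[M:M_0]=2$.
Each branch curve contains either none or two of the branches at an ordinary triple point of
$\De$. The contact points of $Z+C+D$ lie on the graph $C$, hence on distinct fibres. So Lemma
\ref{double} applies: it gives the last column, and $q(S_l)=0$ for all $l$.

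Decompose the holomorphic $1$-forms and $2$-forms on a smooth model of $M$ under $G$. Forms
invariant under a subgroup are the holomorphic forms of a smooth model of the quotient, and $Q$
has none. So the eigenspaces are the spaces of forms of $S_1,\dots,S_7$, and those of
$S_5,S_6,S_7$ add up to the forms of $M_0$. This gives the stated values of $q$ and $p_g$ for both
fields.
\smallskip

{\em The canonical map.} Write $S_l$ as $w_l^2=$ (equation of its branch curve), and let
$M'\subseteq M_0$ be the field generated by the ratios of holomorphic $2$-forms. Our assumptions
give $p_g(S_5)\ge 2$ and $p_g(S_6),p_g(S_7)\ge 1$. By Lemma \ref{double}, $M'$ contains $t$, and
therefore also $w_5/w_6$ and $w_5/w_7$. Up to factors in $\C(t)^*$, the squares of these two
functions are $(x-a)(x-d)/x$ and $(x-b)(x-c)/x$. Thus $M'$ contains the difference
$$(b+c-a-d)+\frac{ad-bc}{x},$$
and so $x\in M'$. Since $w_5/w_6$ and $w_5/w_7$ generate $M_0$ over $\C(x,t)$, we get $M'=M_0$.
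Hence both fields are of general type, and their minimal models form a good canonical cover
$Y\to T$.
\smallskip

{\em The self-intersection of the canonical class.} Let $P\to Q$ blow up each ordinary triple
point once and each contact point twice, the second time at the common tangent direction. A
prime will denote strict transforms. There are $N=s+2(n-1+\eps)$ blow-ups, each at a triple
point of the strict transform of $\De$, and $\De'$ has at most double points. Over each contact
point lies a $(-2)$-curve disjoint from $\De'$. Contract these curves to nodes, call the result
$\bP$, and let $\bY$, $\bT$ be the normalizations of $\bP$ in $M$, $M_0$.

Every $f_l$ has even order along the remaining exceptional curves. Indeed, over a contact point
each branch contributes $2$, and at an ordinary triple point the curve of $f_l$ has none or two
of the branches. So, away from the nodes, both covers of $\bP$ are branched exactly along
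$\De'$, with index $2$. A point above a node is smooth or a node, because the local fundamental
group is $\Z_2$. Above a point where two branches $g=0$ and $h=0$ of $\De'$ meet, each cover is
locally $\{u^2=g,\ v^2=h\}$ or $\{u^2=gh\}$, which is smooth or of type $A_m$. Hence $\bY$ and
$\bT$ have canonical singularities. By the Hurwitz formula, $2K_{\bY}$ and $2K_{\bT}$ are the
pull-backs of $2K_{\bP}+\De'$.

On $P$ this divisor pulls back to $H:=2K_P+\De'$, which is the pull-back of $2K_Q+\De$ minus the
$N$ total exceptional divisors. Since $2K_Q+\De$ has bidegree $(2,2n+r-2)$, we find
$$K_{\bT}^2=H^2=4(2n+r-2)-N=6n+4r-6-s-2\eps,\qquad K_{\bY}^2=2H^2.$$
It remains to see that $H$ is nef, for then $Y$ and $T$ are the minimal resolutions of $\bY$ and
$\bT$. Each triple point of $\De$ lies on exactly one of $B$ and $C$. So, if $F$ is the class of
a fibre,
$$H\equiv B'+C'+(n+r+i-4)F,\qquad n+r+i-4\ge 0.$$
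Finally, $HB'\ge(2n-2)-(2\eps+s)\ge 0$ and $HC'\ge(4n-2)-(2n-2+s)>0$.
\end{proof}

\section{Construction of the three series}
We now exhibit admissible configurations with $\eps=0$.

\begin{thm}\label{region}
Let $p\ge 4$ and $\kappa$ be integers with $3p-3\le\kappa\le 4p-6$. Then there is a good
canonical cover $Y\to T$ of degree $2$, with $Y$ and $T$ minimal and regular, such that
$$p_g(Y)=p_g(T)=p,\qquad K_T^2=\kappa,\qquad K_Y^2=2\kappa.$$
\end{thm}
\begin{proof}
Write $4p-2-\kappa=2n+s$ with $s\in\{0,1\}$, and put $r:=p+1-2n$. Then $n\ge 2$ and
$r=\kappa-3p+3+s\ge 0$, and $2n+r\ge 5$ gives $n+r\ge 3$. With $\eps=0$, the formulas of
Proposition \ref{invariants} give $p_g=p$ and $K_T^2=\kappa$.

Choose $a,b,c,d$ of degrees $i,2-i,n,n$ whose zeros and poles are all simple and all distinct,
with the following exceptions:
\begin{itemize}
\item $c$ and $d$ have $\lfloor (n-1)/2\rfloor$ common double zeros and $\lfloor n/2\rfloor$
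common double poles;
\item if $s=1$, one simple zero of $c$ is also a zero of $a$.
\end{itemize}
This produces $n-1$ contact points and $s$ further triple points on $Z$, and no others there.
Now multiply $b$, $c$, $d$ in turn by general constants. A given point outside $Z$ lies on the
graph of at most one multiple of a given function. So the four graphs become distinct, and no
three of them meet outside $Z$. Moreover $ad\ne bc$, and if $s=1$ the triple point on $Z,A,C$ is
ordinary. Taking for $R$ a sum of $r$ general fibres, we get an admissible configuration.
\end{proof}

The three series of Theorem \ref{main} are special cases.
\smallskip

\noindent{\bf Example 1:} For $k\ge 2$, the choice $(n,r,s)=(2k,0,0)$ gives
$$p_g=4k-1;\quad K_T^2=12k-6;\quad K_Y^2=24k-12.$$

\noindent{\bf Example 2:} For $k\ge 1$, the choice $(n,r,s)=(2k,k,0)$ gives
$$p_g=5k-1;\quad K_T^2=16k-6;\quad K_Y^2=32k-12.$$

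\noindent{\bf Example 3:} For $k\ge 1$, the choice $(n,r,s)=(2k+1,3k-2,1)$ gives
$$p_g=7k-1;\quad K_T^2=24k-9;\quad K_Y^2=48k-18.$$

\section{The fundamental group}
To finish the proof of Theorem \ref{main}, we realize the invariants of Example 1 by a second
configuration. It is real, so that the Zariski--van Kampen relations we need can be read off
over the interval $0\le t\le 1$.

\begin{thm}
For every $k\ge 2$ there is a good canonical cover $Y\to T$ of degree $2$ with the invariants of
Example $1$ and with $\pi_1(Y)=1$.
\end{thm}
\begin{proof}
{\em The configuration.} We take $n=2k$, $r=i=\eps=1$ and $s=2$. For these values Proposition
\ref{invariants} gives $p_g=4k-1$ and $K_T^2=12k-6$.

Let $\phi,\psi$ be real monic polynomials of degrees $k-1$ and $k$ such that $\phi\psi$ has
simple roots, none of them in $[-1,1]$. For real $\beta\gg 0$ and general real $\lambda>0$, set
\begin{align*}
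a&:=\frac{t}{t-\alpha}, & c&:=\lambda\, t(t+1)\frac{\phi^2}{\psi^2},\\
b&:=\frac{t-1}{t-1-\alpha}, & d&:=(t-1)(t+\beta)\frac{\phi^2}{\psi^2},
\end{align*}
where $\alpha$ is defined by $d=1+\alpha/t+O(t^{-2})$ at infinity. The difference $\alpha-\beta$
depends only on $\phi$ and $\psi$, so $\alpha\gg 0$ too. Let $R$ be a general fibre not lying
over $[0,1]$.

On $Z$ we have $n-1$ contact points, over the roots of $\phi\psi$. We also have a triple point on
$Z,A,C$ at $t=0$ and one on $Z,B,D$ at $t=1$. Both are ordinary, since $a'(0)<0<c'(0)$ and
$b'(1)<0<d'(1)$. The functions $a$, $b$, $d$ all equal $1+\alpha/t+O(t^{-2})$ at infinity, and
$A\cdot B=2$. So $A$ and $B$ meet only at $(1,\infty)$, which is a contact point of $A+B+D$. As
$\lambda$ is general, $ad\ne bc$ and $C$ avoids the singular points of $A+B+D$ outside $Z$. Thus
the configuration is admissible.

For $0<t<1$ we have $a,d<0<b,c$. Also $a(0)>d(0)$ and $a(1)<d(1)$, so $A$ meets $D$ over some
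point of $(0,1)$.
\smallskip

{\em The group.} Let $\bY\to\bP$ be as in the proof of Proposition \ref{invariants}. The map
$Y\to\bY$ contracts chains of rational curves, so $\pi_1(Y)=\pi_1(\bY)$. Let $\Ga$ be the group
of all lifts of elements of $G$ to the universal cover $\tY$ of $\bY$. It is an extension of $G$
by $\pi_1(\bY)$, so it suffices to show that $|\Ga|\le 8$.

Over $U:=Q\setminus\De$, the map $\tY\to\bP$ is a connected unramified Galois cover with group
$\Ga$. This gives a surjection $\pi_1(U)\to\Ga$. Since $\tY\to\bY$ is unramified:
\begin{enumerate}
\item[(a)] a small loop around a component of $\De$ maps to an involution, and a small loop
around the exceptional curve over an ordinary triple point maps to $1$;
\item[(b)] the local fundamental group at a double point of $\De$ has abelian image, because
this image fixes a point of $\tY$ and hence embeds in $G$.
\end{enumerate}

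The projection $t$ maps $U$ onto $\pp^1$ minus one point, which is simply connected. It is a
fibre bundle with connected fibres outside a finite set, and it has local sections everywhere.
These sections lift the loops around the points of the finite set to loops that are trivial in
$U$. Hence $\pi_1(U)$ is generated by the loops in any one fibre of the bundle (cf.
\cite[Lemma 1.5]{No}).

We use the contractible set $\{\operatorname{Im}x>0\}\times[0,1]\subset U$ as base point. Take
$t\in(0,1)$ such that the real numbers $0,a(t),b(t),c(t),d(t)$ are distinct. In the fibre over
$t$, descend vertically towards each of them, go once around it, and return. These five loops
generate the fundamental group of the fibre, so their images $\ga_Z,\ga_A,\ga_B,\ga_C,\ga_D$ are
involutions generating $\Ga$. When $t$ passes a value where $a=d$ or $b=c$, the two loops
involved are replaced by conjugates within the local fundamental group of a double point. By
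(b), the five elements do not depend on $t$, and $\ga_A$ commutes with $\ga_D$.

For $t$ near $0$, the points $a(t),0,c(t)$ are adjacent, and the product of their loops is
homotopic to a small loop around the exceptional curve over the triple point. By (a), the
product of $\ga_A,\ga_Z,\ga_C$ is $1$. Likewise, at $t=1$, the product of $\ga_D,\ga_Z,\ga_B$ is
$1$. Three involutions with product $1$ commute. So $\Ga$ is generated by the three commuting
involutions $\ga_Z,\ga_A,\ga_D$, and $|\Ga|\le 8$.
\end{proof}

\end{document}
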